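\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Hag}{H_{\alpha,\Gamma}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.4em}{0.7em}\medskip}

\begin{document}

\title{Absolute continuity and the Bethe--Sommerfeld property for
periodic leaky wires and networks in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
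\maketitle

\begin{quote}
{\small We study the Laplacian in $L^2(\R^3)$ with a $\delta$
interaction on a curve or a graph which is periodic with respect to an
infinite discrete group of Euclidean motions. We prove that, whatever
the coupling, the spectrum is purely absolutely continuous and has
finitely many gaps. The graph may have branchings, loose ends and
hiatuses. The symmetry may be a screw motion with an irrational angle;
the thresholds are then dense, and analytic continuation in the
quasimomentum is replaced by a quasianalytic one.}
\end{quote}

\section{Introduction}

A leaky quantum wire is modelled by a Schr\"odinger operator whose
interaction is concentrated on a curve or a graph $\Gamma$, so that the
particle can leave the edges and tunnel between them; see \cite{Ex08}
for a survey. In $\R^3$ the support has codimension two. The interaction
is then too singular to be a form perturbation of the Laplacian, and the
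Hamiltonian $\Hag$ is constructed by a logarithmic renormalization
\cite{BT,Po,EK02}. Its discrete spectrum is understood in some detail.
Bending creates bound states \cite{EK02}, a hiatus of length $2\epsilon$
in a finite curve shifts the eigenvalues at order
$\epsilon|\ln\epsilon|$ \cite{EK08}, and for loops there are counting
bounds and an isoperimetric inequality \cite{BFKLR}.

Much less is known about the basic question of whether a periodic wire
conducts. The spectrum is conjectured to be absolutely continuous for
any periodic curve, see \cite[Sec.~1]{EF}. Bentosela, Duclos and Exner
\cite{BDE} proved this near the bottom of the spectrum, for strong
coupling and $C^4$ curves which meet a period cell in a connected piece.
Exner and Frank \cite{EF} proved it at all energies for a
\emph{straight} line, or a planar array of parallel lines, with a
periodically modulated coupling. We know of no other results in
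codimension two. For less singular interactions the method of Thomas
\cite{Th} has been carried much further, both in the fully periodic case
\cite{BSS,SS,Sh} and in the partially periodic one \cite{FK,FS,BDKMY}.
Nevertheless, even for a single periodic curve in the plane, absolute
continuity of the whole spectrum is still stated as an expectation in
\cite{Ex26}.

Our purpose is to prove the conjecture, for graphs as well as for
curves, and for every kind of periodicity which exists in $\R^3$. We
will show that
$$
\sigma_{\rm p}(\Hag)=\sigma_{\rm sc}(\Hag)=\emptyset\,,\qquad
\sigma(\Hag)=J_1\cup\dots\cup J_n\cup[E,\infty)\,,
$$
with a finite number $n\ge0$ of compact intervals $J_i$; these are
Theorems~\ref{th-ac} and~\ref{th-gaps}. There is no condition on the
size of the coupling or on the topology of $\Gamma$. For triply periodic
networks the second claim is the Bethe--Sommerfeld conjecture, known for
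regular potentials \cite{Sk,Pa}. Both claims fail for ordinary quantum
graphs, which can have flat bands and infinitely many gaps,
cf.~\cite{ET}.

The main estimate says that the real part of the Birman--Schwinger
operator grows like $\frac1{2\pi}\ln\tau$ when the quasimomentum gets a
large imaginary part $\tau$. For a straight line this is read off from a
Fourier multiplier \cite{EF}. We show that the geometry changes the
lower bound by a constant only. This follows from a pointwise bound on
the complexified Green function, in the spirit of Shen's work \cite{Sh}
on the Kato class, to which arc length just fails to belong. The same
logarithm, combined with the lattice point argument of \cite{DT,HM},
closes the gaps at high energies.

A further difficulty appears for helical structures. An unbounded curve
with periodic curvature and torsion is invariant under a screw motion,
but typically under no translation. The thresholds of the fibre
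operators are then dense in $\R_+$, and a line densely filled with
branch points stands in the way of Thomas' argument. We cross it at a
Diophantine point by quasianalyticity. Continuation through such a
boundary is an idea going back to Borel \cite{Bo}; see \cite{MS} for its
use in small divisor problems. The method also applies to bounded
potentials with a screw symmetry and to periodic leaky curves in the
plane, as we show in Section~\ref{s-concl}.

\section{Preliminaries}\label{s-prelim}

Let $\Gamma\subset\R^3$ be a union of arcs, called edges, such that
\begin{description}
\item{(a1)} each edge $e$ is the image of an injective $C^1$ map
$\gamma_e:[0,L_e]\to\R^3$, where $|\dot\gamma_e|=1$ and $\dot\gamma_e$
is H\"older continuous with an exponent $\theta>0$;
\item{(a2)} two distinct edges can meet only at common endpoints, and
they leave such a point in different directions;
\item{(a3)} an infinite discrete group of Euclidean motions permutes the
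edges, with finitely many orbits.
\end{description}
The coupling $\alpha\in L^\infty(\Gamma)$ is any real function invariant
under the group, for instance a constant. A smooth periodic curve
without self-intersections fits into this scheme after being cut into
arcs. We do not require $\Gamma$ to be connected.

A discrete group of motions has a free abelian subgroup of finite index
which acts faithfully, as a lattice of translations, on an invariant
affine subspace \cite[Sec.~5.4]{Ra}. Write $x=(x_1,x')$ and let
$(r,\varphi)$ be the polar coordinates of $x'$. Passing to orientation
preserving elements and choosing the coordinates, we may suppose that
the group in (a3), denoted by $\Lambda$, is of one of the following
types:
\begin{description}
\item{$d=1$:} $\Lambda$ is generated by
$(x_1,r,\varphi)\mapsto(x_1+\ell,r,\varphi+\beta)$ with $\ell>0$,
$\beta\in\R$;
\item{$d=2,3$:} $\Lambda$ is a lattice of translations spanning
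$\R^d\equiv\R^d\times\{0\}$, and $\ell e_1$ belongs to a basis of it.
\end{description}
We put $X:=\R^3/\Lambda$ and denote by $\BB\subset\R^d$ a closed cell of
the lattice dual to the orbit $\Lambda0$. Further, $\Gamma_0$ is a union
of edges, one from each orbit, and $\hh:=L^2(\Gamma_0)$ with the arc
length measure. Our assumptions give
\begin{equation}\label{length}
\text{length of }\{y\in\Gamma:\,|y-x|\le s,\ |y'-x'|\le R\}\le C_R\,s\,,
\quad x\in\R^3,\ s>0\,.
\end{equation}
Constants $C,c>0$ may change from line to line, and ``invertible''
always means with a bounded inverse.

\section{The Hamiltonian and its fibres}

We use the following abstract result \cite[Thm.~2.1]{Po}, \cite{CFP}.
Let $A$ be self-adjoint, let $\iota$ be a graph-bounded map from $D(A)$
to a Hilbert space with $\ker\iota$ dense, and put
$\mathrm{R}_z:=\iota(A-z)^{-1}$. Let $\Theta(z)$, $z\notin\sigma(A)$, be
closed operators with a common dense domain such that
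\begin{equation}\label{pseudo}
\Theta(z)^*=\Theta(\bar z)\,,\qquad
\Theta(z)-\Theta(w)=(w-z)\,\mathrm{R}_w\mathrm{R}_{\bar z}^*\,.
\end{equation}
If $\Theta(z_0)$ is invertible for a real $z_0$, then
$A\upharpoonright\ker\iota$ has a self-adjoint extension $H$ such that,
for all $z\notin\sigma(A)\cup\sigma(H)$, $\Theta(z)$ is invertible and
\begin{equation}\label{krein}
(H-z)^{-1}=(A-z)^{-1}+\mathrm{R}_{\bar z}^*\,\Theta(z)^{-1}\mathrm{R}_z\,.
\end{equation}

\subsection{The Birman--Schwinger operator of a network}

Let $A=-\Delta$, and let $\iota:W^{2,2}(\R^3)\to L^2(\Gamma)$ be the
trace. The free resolvent kernel is
$G_z(x)=\e^{-\sqrt{-z}\,|x|}/4\pi|x|$. Denote by $T_e$ the operator in
$L^2(0,L_e)$ associated with the closed semibounded form
\begin{equation}\label{form}
t_e[f]:=\frac1{8\pi}\iint\frac{|f(s)-f(t)|^2}{|s-t|}\,\D s\,\D t
-\frac1{4\pi}\int|f(s)|^2\ln\big(4s(L_e-s)\big)\,\D s\,,
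\end{equation}
taken on its maximal domain, and put $T:=\bigoplus_eT_e$. Let
$S(x,y):=(4\pi|s-t|)^{-1}$ if $x=\gamma_e(s)$ and $y=\gamma_e(t)$ lie on
the same edge, and $S:=0$ otherwise. With $\mathcal{R}_z$ the operator
in $L^2(\Gamma)$ having the kernel $G_z(x-y)-S(x,y)$, we set
$$
Q_z:=\mathcal{R}_z-T\,,\qquad\Theta(z):=\alpha-Q_z\,.
$$
For one edge $Q_z$ is the operator of \cite[Lemma~3.1]{EK08}. Different
edges are coupled by the free kernel, as for the star graphs in
\cite{EK20}.

\begin{lemma}\label{le-lower}
The operators $\mathcal{R}_z$, $z\notin[0,\infty)$, are bounded, each
$T_e$ has a compact resolvent, and
$\Theta(-\kappa^2)\ge\frac1{2\pi}\ln\kappa-C$ for all $\kappa\ge1$.
\end{lemma}
\begin{proof}
Let $\mathcal{A}_\kappa$ act on an edge with the bounded kernel
$(\e^{-\kappa|s-t|}-1)/4\pi|s-t|$. The form of $T_e-\mathcal{A}_\kappa$
equals
\begin{multline*}
\frac1{8\pi}\iint\frac{\e^{-\kappa|s-t|}}{|s-t|}\,|f(s)-f(t)|^2\,\D s\,\D t\\
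+\frac1{4\pi}\int|f(s)|^2\Big(\int_0^{L_e}
\frac{1-\e^{-\kappa|s-t|}}{|s-t|}\,\D t-\ln\big(4s(L_e-s)\big)\Big)\D s\,.
\end{multline*}
Since $1-\e^{-v}\ge v/(1+v)$, the inner integral is at least
$\ln(\kappa^2s(L_e-s))$. Hence
$T_e-\mathcal{A}_\kappa\ge\frac1{2\pi}\ln\frac\kappa2$. As
$\mathcal{A}_\kappa$ is compact and $\kappa$ is arbitrary, $T_e$ has no
essential spectrum.

The kernel of $\mathcal{R}_{-\kappa^2}-\bigoplus_e\mathcal{A}_\kappa$ is
nonnegative. On one edge it is at most
$\frac1{4\pi}(|x-y|^{-1}-|s-t|^{-1})\le C|s-t|^{\theta-1}$. On two
different edges it is at most $G_{-1}(x-y)$. The latter decays
exponentially, and near a common endpoint (a2) bounds it by $C/(s+t)$,
with $s,t$ measured from that point. By Schur's test and Hilbert's
inequality this operator is bounded uniformly in $\kappa\ge1$. Finally,
$G_z-G_{-1}$ is bounded and decays exponentially.
\end{proof}

The relations (\ref{pseudo}) follow from the resolvent identity, and we
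define $\Hag$ by (\ref{krein}).

\begin{remark}
{\rm For a smooth infinite curve this is the operator of \cite{EK02}
used in \cite{BDE,EF}. Indeed, on smooth compactly supported functions
vanishing near the division points both definitions of $Q_z$ give the
logarithmically regularized trace of $\mathrm{R}^*_{\bar z}f$. These
functions are a form core for both, the form norm being equivalent to
$(\int\ln(2+|\xi|)\,|\hat f(\xi)|^2\D\xi)^{1/2}$.}
\end{remark}

\subsection{Floquet decomposition}

The map $u\mapsto\sum_{g\in\Lambda}\e^{-ik\cdot gx}u(gx)$, $k\in\BB$,
identifies $L^2(\R^3)$ and $L^2(\Gamma)$ with the direct integrals of
$L^2(X)$ and $\hh$, respectively; for screw motions cf.~\cite{Ba}. It
turns $-\Delta$ into $H_0(k)=(-i\nabla+k)^2$, whose resolvent kernel we
denote by $G_{z,k}$. For $z\notin[0,\infty)$,
$$
G_{z,k}(x,y)=\sum_{g\in\Lambda}\e^{-ik\cdot(gx-y)}G_z(gx-y)\,.
$$
By (\ref{form}), $\e^{-ik\cdot x}T_e\,\e^{ik\cdot x}-T_e$ has the
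bounded kernel $(1-\e^{-ik\cdot(x-y)})S(x,y)$. The fibre of $\Theta(z)$
is therefore $\alpha+T$ minus the operator with the kernel $G_{z,k}-S$.
In other words,
\begin{equation}\label{fibre}
\Theta(z,k)=\Theta_0-B(z,k)\,,
\end{equation}
where $\Theta_0:=\Theta(-1,0)$ is self-adjoint in $\hh$ with a compact
resolvent, and $B(z,k)$ has the bounded kernel $G_{z,k}-G_{-1,0}$.
Lemma~\ref{le-lower} and continuity in $k$ give
\begin{equation}\label{lower}
\Theta(-\kappa^2,k)\ge\frac1{2\pi}\ln\kappa-C\,,\qquad
\kappa\ge1,\ k\in\R^d.
\end{equation}
Let $H(k)$ be defined by (\ref{krein}) with $A=H_0(k)$ and
$\Theta(z,k)$. Comparing the resolvents at a large negative $z$, we see
that $\Hag$ is unitarily equivalent to $\int_\BB^\oplus H(k)\,\D k$.

\section{Channels and thresholds}\label{s-channels}

The space $L^2(X)$ is an orthogonal sum of \emph{channels}, labelled by
$j$. For $d=2,3$ the $j$th channel consists of the functions
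$\e^{i\xi_j\cdot x}v(x_3)$, respectively of the multiples of
$\e^{i\xi_j\cdot x}$, where $\xi_j$ runs through the dual lattice; we
put $m_j:=0$. For $d=1$ it consists of the functions
$\e^{i\xi_jx_1+im_j\varphi}v(r)$, where
$$
j=(m,n)\in\Z^2,\qquad m_j=m\,,\qquad\xi_j=(2\pi n-m\beta)/\ell\,.
$$
Poisson summation gives, for $t>0$ and $k\in\C^d$,
$$
p_t(k;x,y):=\sum_{g\in\Lambda}
\frac{\e^{-ik\cdot(gx-y)-|gx-y|^2/4t}}{(4\pi t)^{3/2}}
=\sum_j\e^{-t(\xi_j+k)^2}P_j(t;x,y)\,.
$$
Here $P_j$ is $(2\pi)^{-d}|\BB|\,\e^{i\xi_j\cdot(x-y)}$ multiplied by
$$
1\,,\qquad\frac{\e^{-(x_3-y_3)^2/4t}}{\sqrt{4\pi t}}\,,\qquad
\e^{im_j(\varphi_x-\varphi_y)}\,\frac{\e^{-(r_x^2+r_y^2)/4t}}{4\pi t}\,
I_{m_j}\Big(\frac{r_xr_y}{2t}\Big)
$$
for $d=3,2,1$, respectively. As in Ewald's summation method, we split
$G_{z,k}=\int_0^\infty\e^{tz}p_t\,\D t$ at $t=1$. For $z<0$ and real $k$
this yields
\begin{equation}\label{ewald}
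B(z,k)=\mathcal{E}(z,k)+\sum_jF_j(w_j)\,,\qquad
F_j(w):=\int_1^\infty\e^{-tw}P_j(t)\,\D t\,,
\end{equation}
where $w_j:=(\xi_j+k)^2-z$. The kernel
$\int_0^1\e^{tz}p_t\,\D t-G_{-1,0}$ of $\mathcal{E}(z,k)$ is bounded and
entire in $(z,k)$, as one sees from the sum over $\Lambda$ and from
$\e^{tz-ik\cdot v}-\e^{-t}=\Oo(t+|v|)$ for small $v$. Here and in the
rest of the section $x,y$ range over a fixed bounded set containing
$\Gamma_0$. Kernels are estimated in the supremum norm, which controls
the Hilbert--Schmidt norm in $\hh$.

\begin{lemma}\label{le-F}
Each $F_j$ continues analytically to the Riemann surface of $\ln w$.
With $\varepsilon_M:=C_0^M/M!$ and a suitable $C_0$,
\begin{align*}
|F_j^{(n)}(w)|&\le C_n\,\varepsilon_{|m_j|}\,\e^{-\re w}
&&\text{if }\re w\ge1,\ |\arg w|<\pi/2\,,\\
|F_j^{(n)}(w)|&\le C\,\varepsilon_{|m_j|}\,\e^{|w|}
&&\text{if }n<|m_j|,\ |\arg w|\le4\pi\,.
\end{align*}
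\end{lemma}
\begin{proof}
$P_j$ is analytic in $\ln t$ and bounded for $|t|\ge1$. For $d=1$ the
inequality $|I_m(u)|\le|u/2|^{|m|}\e^{|u|}/|m|!$ gives
$|P_j(t)|\le C\varepsilon_{|m_j|}|t|^{-1-|m_j|}$ there. The first bound
follows. For the continuation and the second bound, integrate along the
unit circle from $1$ to $\e^{-i\arg w}$ and then radially to infinity.
\end{proof}

If $(z,k)$ stays in a bounded subset of $\C\times\C^d$, then
$\re w_j\ge1+\frac12|\xi_j|^2$ for all large enough $|\xi_j|$. For these
channels we always use the principal branch, and their sum is
holomorphic. The number of the remaining channels with a given value of
$m_j$ is bounded independently of this value. Hence, as long as
$|\arg w_j|\le4\pi$,
\begin{equation}\label{tail}
\sum_{|m_j|>M}\big|\partial^n[F_j(w_j)]\big|\le C_nM^{-M/2},
\qquad M>n\,,
\end{equation}
where $\partial^n$ is any derivative of order $n\ge0$ in $(z,k)$. Define
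the threshold set
$$
\TT:=\{(\lambda,k)\in\R\times\R^d:\ \lambda=(\xi_j+k)^2
\text{ for some }j\}\,.
$$
It is dense in $\R_+\times\R$ if $d=1$ and $\beta/\pi$ is irrational.
Nevertheless, $B$ has smooth boundary values in the following sense.

\begin{lemma}\label{le-smooth}
Let $(\lambda,k)\notin\TT$ and $n\ge0$. Then $B$ extends from $\im z>0$
to a $C^n$ function on a neighbourhood of $(\lambda,k)$ in
$\{\im z\ge0\}\times\R^d$, and (\ref{ewald}) converges there with $n$
derivatives.
\end{lemma}
\begin{proof}
Formula (\ref{ewald}) holds for $\im z>0$ with $\arg w_j\in(-\pi,0)$.
The $w_j$ with $|m_j|\le n+1$ stay away from zero near $(\lambda,k)$.
The other $F_j$ have $n+1$ derivatives bounded near the origin in
$\{\im w<0\}$, so they are $C^n$ up to the boundary, $w=0$ included. Now
use (\ref{tail}).
\end{proof}

From now on $B(\lambda,k)$ and $\Theta(\lambda,k)$ denote these boundary
values.

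\section{Complex quasimomentum}\label{s-thomas}

Fix $(\lambda,k)\notin\TT$ such that all the numbers
$a_j:=(\xi_j+k)\cdot e_1$ are nonzero. For $d\ge2$ they run through
$k_1+2\pi\Z/\ell$, so they are separated from zero. We replace $k$ by
$k+\zeta e_1$, which gives
$$
w_j(\zeta)=w_j(0)+2a_j\zeta+\zeta^2,\qquad\arg w_j(0)\in\{0,-\pi\}\,.
$$
Since $\im w_j(i\tau)=2a_j\tau$, no $w_j$ vanishes on the imaginary
axis. We continue every term of (\ref{ewald}) along this axis and call
the sum $B(i\tau)$; it converges by (\ref{tail}). For $\tau>0$ we have
$\arg w_j(i\tau)\in(-\pi,\pi)$ unless $w_j(0)<0<a_j$. In the latter case
we call the channel \emph{exceptional}, and then
$\arg w_j(i\tau)\in(-2\pi,-\pi)$.

For $a\in\R$ let $\kappa(a):=((a+i\tau)^2-\lambda)^{1/2}$ with
$\re\kappa\ge0$, and $\rho(a):=(a^2+\tau^2)^{1/2}$. With $K_0$ the
Macdonald function, put
\begin{gather*}
h_\tau(a,r):=\re K_0(\kappa(a)r)-K_0(\rho(a)r)\,,\\
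\Phi_\tau(x):=\frac1{4\pi^2}\int_\R\e^{iax_1}h_\tau(a,|x'|)\,\D a\,,
\end{gather*}
where $h_\tau$ is extended to $r=0$ by continuity. The following lemma
is proved in the appendix.

\begin{lemma}\label{le-Phi}
For all large $\tau$ the function $\Phi_\tau$ is continuous and
$$
|\Phi_\tau(x)|\le C\tau(1+\tau|x|)^{-3/2},\qquad
|h_\tau(a,r)|\le C\e^{-|a|r/2}\ \text{ for }r\ge1\,,
$$
with $C$ independent of $\tau$.
\end{lemma}

\begin{proposition}\label{pr-thomas}
For all large $\tau$ we have
$\re(\Theta_0-B(i\tau))\ge\frac1{2\pi}\ln\tau-C$. In particular,
$\Theta_0-B(i\tau)$ is then invertible.
\end{proposition}
\begin{proof}
\emph{Step 1:} Let $B^\circ$ be defined as $B(i\tau)$, but with the
principal branch in every channel. We claim that $B(i\tau)-B^\circ$ is
bounded uniformly in $\tau$. Only the exceptional channels contribute.
They satisfy $(\xi_j+k)^2<\lambda$, so their principal roots
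$\kappa_j:=w_j(i\tau)^{1/2}$ obey $|\kappa_j-i\tau|\le C$. The continued
roots are $\e^{-i\pi}\kappa_j$.

Up to an entire function of $w=\kappa^2$, $F_j(w)$ is the transverse
resolvent kernel $\int_0^\infty\e^{-tw}P_j\,\D t$. Apart from a factor
of constant modulus, this kernel equals
$$
\kappa^{-2},\qquad\kappa^{-1}\e^{-\kappa|x_3-y_3|},\qquad
I_{m_j}(\kappa r_<)\,K_{m_j}(\kappa r_>)
$$
for $d=3,2,1$, where $r_<\le r_>$ are the radii $r_x,r_y$. The
substitution $\kappa\to\e^{-i\pi}\kappa$ changes these expressions by
$$
0\,,\qquad-2\kappa^{-1}\cosh\kappa(x_3-y_3)\,,\qquad
i\pi(-1)^{m_j}I_{m_j}(\kappa r_x)\,I_{m_j}(\kappa r_y)\,.
$$
This settles $d=2,3$. For $d=1$ we use
$$
\sum_m|I_m(u)|^2=\frac1{2\pi}\int_0^{2\pi}|\e^{u\cos\varphi}|^2\,\D\varphi
\le\e^{2|\re u|}.
$$
For $u_0\in i\R$ and fixed $R$ the mean value inequality then gives
$$
\sum_m\,\sup_{|u-u_0|\le R}|I_m(u)|^2
\le\frac1\pi\int_{|u-u_0|\le R+1}\e^{2|\re u|}\,\D^2u\le C_R\,.
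$$
The number of exceptional channels with a given $m_j$ is bounded, so the
claim follows from the Schwarz inequality, with $u_0=i\tau r_x$ and
$u_0=i\tau r_y$.

\emph{Step 2:} Write $\Theta_0-B^\circ=\Theta(-\tau^2,k)-W$. The kernel
of $W$ is $G^\circ-G_{-\tau^2,k}$, where
$G^\circ:=B^\circ+G_{-1,0}$. These kernels are defined on $X\times X$
and continuous off the diagonal. We claim that the kernel of
$\re W=\frac12(W+W^*)$ is
\begin{equation}\label{images}
\sum_{g\in\Lambda}\e^{-ik\cdot(gx-y)}\,\Phi_\tau(gx-y)\,.
\end{equation}
For $d=1$ this series converges absolutely. For $d\ge2$ we sum first
over $\ell\Z e_1$. By the Poisson formula,
\begin{equation}\label{partial}
\sum_{n\in\Z}\e^{-ik_1n\ell}\,\Phi_\tau(x+n\ell e_1)
=\frac1{2\pi\ell}\sum_{a\in k_1+2\pi\Z/\ell}\e^{iax_1}h_\tau(a,|x'|)\,.
\end{equation}
By Lemma~\ref{le-Phi} this is $\Oo(\e^{-c|x'|})$ for $|x'|\ge1$,
uniformly in $\tau$, so the remaining sum converges. In all cases
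(\ref{images}) is continuous.

Take a continuous compactly supported function $u$ on $X$ from the $j$th
channel and write $\e^{ik\cdot x}u(x)=\e^{ia_jx_1}v(x')$; the function
$v$ is bounded. By (\ref{ewald}), $G^\circ$ acts on $u$ as the
transverse resolvent at $w_j(i\tau)\notin(-\infty,0]$. In terms of $v$
this is $(-\Delta_{x'}+\kappa(a_j)^2)^{-1}$, the convolution with
$\frac1{2\pi}K_0(\kappa(a_j)|x'|)$. The adjoint kernel and
$G_{-\tau^2,k}$ act in the same way, with $\kappa$ replaced by
$\bar\kappa$ and by $\rho$. Thus $\re W$ convolves $v$ with
$$
\frac1{2\pi}\,h_\tau(a_j,|x'|)=\int_\R\e^{-ia_jx_1}\Phi_\tau(x)\,\D x_1\,,
$$
and so does (\ref{images}). The two kernels therefore agree almost
everywhere, and by continuity everywhere off the diagonal.

\emph{Step 3:} On $\Gamma_0\times\Gamma_0$, Lemma~\ref{le-Phi} and
(\ref{partial}) bound (\ref{images}) by
$$
C+C\sum_{g:\ |(gx-y)'|\le R}\tau\,(1+\tau|gx-y|)^{-3/2}
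$$
with $R$ independent of $\tau$. By (\ref{length}) the integral of the
sum over $y\in\Gamma_0$ is at most
$C\int_0^\infty\tau(1+\tau s)^{-3/2}\,\D s=2C$. Schur's test gives
$\|\re W\|\le C$, and the asserted inequality follows from (\ref{lower})
and Step~1. The operator is then injective for large $\tau$, and it is
Fredholm of index zero.
\end{proof}

\section{Absolute continuity}\label{s-ac}

Apart from the thresholds, the singular spectrum of the fibres can come
only from the set
$$
Z:=\{(\lambda,k)\notin\TT:\ \Theta(\lambda,k)\text{ is not invertible}\}\,.
$$
We describe $Z$ locally by a scalar equation. Given a compact $B_0$,
choose an operator $F$ of finite rank $N$ such that $\Theta_0-B_0+F$ is
invertible. For $B$ in a small open ball around $B_0$ define the
\emph{local determinant}
$$
D(B):=\det\big(I-F(\Theta_0-B+F)^{-1}\big)\,.
$$
It is holomorphic and Lipschitz in $B$, and it vanishes exactly when
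$\Theta_0-B$ is not invertible. Otherwise
\begin{equation}\label{det}
|D(B)|^{-1}=\big|\det(I+F(\Theta_0-B)^{-1})\big|
\le C\big(1+\|(\Theta_0-B)^{-1}\|\big)^N.
\end{equation}
We write $D(z,k):=D(B(z,k))$. By Lemma~\ref{le-smooth}, $Z$ is covered
by countably many open subsets of $\R\times\R^d$ on each of which one
such function is defined.

\begin{lemma}\label{le-graphs}
The set $Z$ is covered by countably many graphs
$\{(\lambda(k),k):k\in V\}$, with $V\subset\R^d$ open and
$\lambda\in C^1(V)$, each of which lies in the domain of one local
determinant.
\end{lemma}
\begin{proof}
Let $(\lambda,k)\in Z$. By (\ref{pseudo}) the holomorphic function
$z\mapsto\Theta(z,k)^{-1}$ has a nonnegative imaginary part in the upper
half-plane. Hence $\|\Theta(\lambda+i\eta,k)^{-1}\|\le C/\eta$ for small
$\eta>0$, and (\ref{det}) gives $|D(\lambda+i\eta,k)|\ge c\eta^N$. Near
our point $D$ is $C^{N+1}$ up to the boundary and satisfies the
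Cauchy--Riemann equation in $z$. By Taylor's formula there is a smallest
$n\in\{1,\dots,N\}$ with $\partial_\lambda^nD(\lambda,k)\ne0$. Thus
$f=0\ne\partial_\lambda f$ at our point, where $f$ is the real or the
imaginary part of $\partial_\lambda^{n-1}D$, a $C^1$ function near the
point. There are countably many such functions $f$. The implicit
function theorem and Lindel\"of's theorem complete the proof.
\end{proof}

It remains to show that these graphs have no flat parts inside $Z$. For
screw motions we need a uniqueness lemma, which is also proved in the
appendix.

\begin{lemma}\label{le-qa}
Let $\delta_M:=c/(M\ln^2M)$ for $M\ge M_0\ge3$. Let $f_M$ be bounded and
holomorphic in the disc $|\zeta|<\delta_M$, and let $f$ be holomorphic
in the upper half of the disc $|\zeta|<\delta_{M_0}$. Suppose that
$$
|f_{M+1}-f_M|\le CM^{-M/2},\qquad|f-f_M|\le CM^{-M/2}
$$
wherever the differences are defined, and that
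$\lim_{M\to\infty}f_M^{(n)}(0)=0$ for every $n\ge0$. Then $f\equiv0$.
\end{lemma}

For $d=1$ let $\mathcal{D}$ be the set of all $a\in\R$ such that
$$
\inf_j\ (|m_j|+2)\ln^2(|m_j|+2)\,|a+\xi_j|>0\,.
$$
The $\xi_j$ with a fixed $m_j$ form a progression of step $2\pi/\ell$.
By the Borel--Cantelli lemma $\mathcal{D}$ has full measure, whatever
the angle $\beta$. We call $(\lambda,k)\notin\TT$ \emph{generic} if all
the $a_j$ are nonzero and if, in the case $d=1$, both numbers
$k\pm\re\sqrt\lambda$ belong to $\mathcal{D}$.

\begin{lemma}\label{le-flat}
Let $(\lambda,k)\in Z$ be generic, and let $D$ be a local determinant
defined at $B(\lambda,k)$. Then $\partial_{k_1}^nD(\lambda,k)\ne0$ for
some $n$.
\end{lemma}
\begin{proof}
Suppose that all these derivatives vanish. We will deduce that
$\Theta_0-B(i\tau)$ is not invertible for large $\tau$, contradicting
Proposition~\ref{pr-thomas}. By the analytic Fredholm theorem, if
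$B(\zeta)$ is compact and holomorphic in a domain and
$\Theta_0-B(\zeta)$ is not invertible on a nonempty open subset, then it
is invertible nowhere in that domain.

\emph{Step 1:} Let $d\ge2$. The zeros of $w_j(\zeta)$ are real or have
real part $-a_j$. Only finitely many of them lie in a bounded set, none
is at the origin, and $\inf|a_j|>0$. So a strip $|\re\zeta|<\delta$ is
free of zeros, and (\ref{ewald}) defines a holomorphic $B(\zeta)$ in it.
By assumption $D(B(\zeta))$ vanishes near the origin, and we are done.

\emph{Step 2:} Let $d=1$. The zeros of $w_j$ are now
$-\xi_j-k\pm\sqrt\lambda$. Put
$$
\zeta_*:=i\sqrt{\max(-\lambda,0)}\,,\qquad
\Pi:=\{\zeta:\ \im\zeta>\im\zeta_*\}\,.
$$
No $w_j$ vanishes in $\Pi$. By genericity, with a suitable $c$ in
$\delta_M$, no $w_j$ with $|m_j|\le M$ vanishes in the strip
$|\re\zeta|<\delta_M$. We continue $\arg w_j$ from the imaginary axis to
these convex sets. Since $w_j$ is a product of two linear factors,
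$|\arg w_j|\le4\pi$ there. Thus (\ref{ewald}) defines a holomorphic
function $B(\zeta)$ in $\Pi$, and its truncation $B_M(\zeta)$ to
$|m_j|\le M$ is holomorphic in the strip. By (\ref{tail}),
\begin{equation}\label{approx}
\|B_{M'}(\zeta)-B_M(\zeta)\|\le CM^{-M/2},\qquad
\|B(\zeta)-B_M(\zeta)\|\le CM^{-M/2}
\end{equation}
for $M'>M$ and $|\zeta-\zeta_*|\le1$, wherever the differences are
defined. Moreover, $B_M(i\tau)\to B(i\tau)$ locally uniformly with all
derivatives in $\tau$.

\emph{Step 3:} There is a local determinant $D_*$, defined at
$B(\zeta_*)$, such that each derivative of $D_*(B_M(\zeta))$ at
$\zeta_*$ tends to zero as $M\to\infty$. If $\lambda\ge0$, then
$\zeta_*=0$ and we take $D_*=D$. Differentiating along the real axis and
using Lemma~\ref{le-smooth}, we find that the limits are
$\partial_{k_1}^nD(\lambda,k)=0$.

If $\lambda<0$, then $\re w_j>0$ in the horizontal strip
$|\im\zeta|<\sqrt{-\lambda}$, and $B(\zeta)$ is holomorphic there. As in
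Step~1, $\Theta_0-B(\zeta)$ is invertible nowhere in this strip. For any
$D_*$ the smooth function $\tau\mapsto D_*(B(i\tau))$ therefore vanishes
just below $\im\zeta_*$. This time we differentiate along the imaginary
axis.

\emph{Step 4:} Using (\ref{approx}) and the continuity of one $B_{M_1}$
with $M_1$ large, we see that for all large $M$ and
$|\zeta-\zeta_*|<\delta_M$ the operators $B_M(\zeta)$, and $B(\zeta)$ if
$\zeta\in\Pi$, lie in the ball where $D_*$ is defined. The functions
$$
f_M(\zeta):=D_*(B_M(\zeta_*+\zeta))\,,\qquad
f(\zeta):=D_*(B(\zeta_*+\zeta))
$$
satisfy the assumptions of Lemma~\ref{le-qa}. Hence $f\equiv0$, and
$\Theta_0-B(\zeta)$ is invertible nowhere in $\Pi$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{th-ac}
Let $\Gamma$ satisfy {\rm(a1)--(a3)}, and let
$\alpha\in L^\infty(\Gamma)$ be real and invariant. Then the spectrum of
$\Hag$ is purely absolutely continuous.
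\end{theorem}
\begin{proof}
We use repeatedly a consequence of the implicit function theorem: the
gradient of a real $C^1$ function vanishes almost everywhere on the
preimage of a null set.

Take one of the graphs of Lemma~\ref{le-graphs} and put
$$
K:=\{k\in V:\ (\lambda(k),k)\in Z,\ \partial_{k_1}\lambda(k)=0\}\,.
$$
The function $g_n(k):=(\partial_{k_1}^nD)(\lambda(k),k)$ is $C^1$ near
every point of $K$, and $\partial_{k_1}g_n=g_{n+1}$ on $K$. Since
$g_0=0$ on $K$, induction shows that all the $g_n$ vanish almost
everywhere on $K$. Furthermore, $(\lambda(k),k)$ is generic for almost
all $k\in K$. Indeed, the conditions $a_j\ne0$ remove a null set, and
for $d=1$ the functions $k\pm\re\sqrt{\lambda(k)}$ equal $k$ where
$\lambda\le0$ and have derivative one on $K\cap\{\lambda>0\}$. By
Lemma~\ref{le-flat}, $K$ is a null set.

Now let $\mathcal{N}\subset\R$ be a Borel null set. Almost every $k$
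with $\lambda(k)\in\mathcal{N}$ and $(\lambda(k),k)\in Z$ belongs to
$K$, so these $k$ form a null set. So do the $k$ with
$(\xi_j+k)^2\in\mathcal{N}$. Taking countable unions, we find that for
almost every $k$ the set $\mathcal{N}\times\{k\}$ is disjoint from
$Z\cup\TT$.

Fix such a $k$ and a bounded compactly supported function $u$ on $X$.
For $\lambda\in\mathcal{N}$, Lemma~\ref{le-smooth} shows that
$\Theta(\lambda+i\eta,k)^{-1}$ stays bounded as $\eta\downarrow0$. So
does, on compact sets, the kernel $G_{\lambda+i\eta,k}-G_{-1,0}$. By
(\ref{krein}), $(u,(H(k)-\lambda-i\eta)^{-1}u)$ stays bounded too. The
singular part of the spectral measure of $u$ is carried by the points
where this expression diverges, so the measure vanishes on
$\mathcal{N}$. Such $u$ are dense. Hence the spectral projection of
$H(k)$ for $\mathcal{N}$ is zero for almost every $k$, and that of
$\Hag$ is zero as well.
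\end{proof}

\section{The number of gaps}

Let $n_\pm(\cdot)$ be the dimensions of the positive and negative
spectral subspaces. Put $N(\lambda,k):=n_-(H(k)-\lambda)$ and
$N_0(\lambda,k):=n_-(H_0(k)-\lambda)$. By (\ref{lower}) we can fix
$z_0<-1$ such that $\Theta(z_0,k)\ge1$ for all $k$.

\begin{lemma}\label{le-count}
If $\lambda>z_0$ and $\lambda\notin\sigma(H_0(k))$, then
$$
N(\lambda,k)=N_0(\lambda,k)+n_-(\Theta(\lambda,k))\,.
$$
\end{lemma}
\begin{proof}
Put $U:=(H_0(k)-z_0)^{-1}-(\lambda-z_0)^{-1}$ and
$Y:=\mathrm{R}_{z_0}^*\Theta(z_0,k)^{-1/2}$. By (\ref{krein}) we have
$H(k)>z_0$, $N_0=n_+(U)$ and $N=n_+(U+YY^*)$. The two Schur complements
of the block operator
$\big(\begin{smallmatrix}U&Y\\Y^*&-I\end{smallmatrix}\big)$ give
$$
n_+(U+YY^*)=n_+(U)+n_-(I+Y^*U^{-1}Y)\,.
$$
By (\ref{pseudo}) and the functional calculus,
$\mathrm{R}_{z_0}U^{-1}\mathrm{R}_{z_0}^*=\Theta(\lambda,k)-\Theta(z_0,k)$.
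Hence $I+Y^*U^{-1}Y$ equals
$\Theta(z_0,k)^{-1/2}\Theta(\lambda,k)\Theta(z_0,k)^{-1/2}$ in the form
sense.
\end{proof}

Denote by $\langle\cdot\rangle$ the mean value over $k\in\BB$.

\begin{lemma}\label{le-shift}
For $d=3$ and large $p$ we have
$\langle n_-(\Theta(p^2,k))\rangle\le Cp/\ln p$.
\end{lemma}
\begin{proof}
Put $\lambda=p^2$, $\eta=1/\ln p$, and let $(\lambda,k)\notin\TT$. We
decompose
$$
\Theta(\lambda,k)=\Theta(-\lambda,k)-X_1-X_2-X_3\,,\qquad
X_1:=\re B(\lambda+i\eta,k)-B(-\lambda,k)\,.
$$
Here $X_2$ and $X_3$ are the parts with $|w_j|<\eta$ and $|w_j|\ge\eta$
of the sum
$$
B(\lambda,k)-\re B(\lambda+i\eta,k)
=\sum_j\frac{\eta^2}{w_j(w_j^2+\eta^2)}\,P_j\,,\qquad
w_j=(\xi_j+k)^2-\lambda\,.
$$
The $P_j$ are rank-one operators in $\hh$, all of the same norm. Since
$\langle\sum_jf(w_j)\rangle=C\int_{-\lambda}^\infty f(w)\sqrt{\lambda+w}\,\D w$
for $f\ge0$, the rank and the trace norm satisfy
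$$
\langle\operatorname{rank}X_2\rangle\le Cp\eta\,,\qquad
\langle\|X_3\|_1\rangle\le Cp\,.
$$
Next,
$|G_{\lambda+i\eta}(x)-G_{-\lambda}(x)|\le
C\min\{p,\,|x|^{-1}\e^{-\eta|x|/3p}\}$. Parseval's identity in $k$ and
(\ref{length}) give for the Hilbert--Schmidt norm
$$
\langle\|X_1\|_2^2\rangle=\int_{\Gamma_0}\!\int_\Gamma
\big|(\re G_{\lambda+i\eta}-G_{-\lambda})(x-y)\big|^2\,\D y\,\D x
\le Cp+\frac{Cp}\eta\,,
$$
the two terms coming from $|x-y|\le1$ and $|x-y|>1$. By (\ref{lower}),
$\Theta(-\lambda,k)\ge2\mu$ with $\mu:=\frac1{8\pi}\ln p$ when $p$ is
large. The minimax principle yields
$$
n_-(\Theta(\lambda,k))\le\mu^{-2}\|X_1\|_2^2+\operatorname{rank}X_2
+\mu^{-1}\|X_3\|_1\,,
$$
and the mean value of each term is $\Oo(p/\ln p)$.
\end{proof}

\begin{theorem}\label{th-gaps}
Under the assumptions of Theorem~\ref{th-ac}, $\sigma(\Hag)$ is the
union of a half-line $[E,\infty)$ and finitely many compact intervals.
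\end{theorem}
\begin{proof}
The resolvent $(H(k)-z_0)^{-1}$ is norm continuous in $k$. Hence
$\sigma(\Hag)=\bigcup_{k\in\BB}\sigma(H(k))$, and the minimax values of
$H(k)$ are continuous in $k$.

Let $d\le2$. The complement of $\Gamma$ contains arbitrarily large
balls, so Weyl's criterion gives $[0,\infty)\subset\sigma(\Hag)$. For
$m_j=0$ we have
$P_j(t)=C\,t^{(d-3)/2}\e^{i\xi_j\cdot(x-y)}+\Oo(t^{-3/2})$ as
$t\to\infty$. Thus for $w>0$ the operator $F_j(w)$ has rank one up to a
uniformly bounded term. By (\ref{ewald}) and Lemma~\ref{le-F}, for
$\lambda\in[-1,0)$ and $k\in\BB$ the operator $B(\lambda,k)$ is a sum of
two terms, one of uniformly bounded rank and one of uniformly bounded
norm. As $\Theta_0$ is semibounded with a compact resolvent,
Lemma~\ref{le-count} bounds $N(\lambda,k)$ uniformly. The negative
spectrum therefore consists of finitely many bands.

Let $d=3$. The fibres have compact resolvents, so a bounded interval
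meets only finitely many bands. Suppose that $p^2\notin\sigma(\Hag)$
with $p$ large. Then $N(p^2,k)$ does not depend on $k$, and
Lemmata~\ref{le-count} and~\ref{le-shift} give
$$
|\langle N_0(p^2,k)\,\e^{ik\cdot l}\rangle|\le Cp/\ln p
\quad\text{for }0\ne l\in\Lambda\,.
$$
On the other hand,
$$
\langle N_0(p^2,k)\,\e^{ik\cdot l}\rangle
=\frac1{|\BB|}\int_{|\xi|<p}\e^{i\xi\cdot l}\,\D\xi
=\frac{4\pi}{|\BB|}\,\frac{\sin p|l|-p|l|\cos p|l|}{|l|^3}\,.
$$
Take $l=\ell e_1$ and $l=2\ell e_1$. Since
$\max\{|\cos t|,|\cos2t|\}\ge\frac12$, one of the two values has modulus
at least $cp$. This is a contradiction for large $p$.
\end{proof}

\section{Concluding remarks}\label{s-concl}

The proof of Theorem~\ref{th-ac} uses the wire only through
(\ref{krein}), the Fredholm property of the self-adjoint operator
$\Theta_0$, and the invertibility of $\Theta_0-B(i\tau)$ for large
$\tau$. This allows us to treat two related models. The second one is
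the planar case of the conjecture recalled in the introduction.

\begin{proposition}
The following operators have purely absolutely continuous spectrum:
\begin{description}
\item{\rm(i)} $-\Delta+V$ in $L^2(\R^3)$, where $V$ is real, bounded,
supported in a cylinder $|x'|\le R$, and invariant under a screw motion
along its axis with $\ell>0$ and any $\beta$;
\item{\rm(ii)} the form sum $-\Delta-\alpha\delta_\Gamma$ in
$L^2(\R^2)$, where $\Gamma\subset\R^2$ satisfies {\rm(a1)--(a3)} with
the group $\ell\Z e_1$, and $\alpha\in L^\infty(\Gamma)$ is real and
periodic.
\end{description}
\end{proposition}
\begin{proof}
Write the interaction as $\sigma\nu$, where $\sigma=\pm1$ and
$\nu=|V|\,\D x$ or $|\alpha|\,\D s$. Formula (\ref{krein}) holds for
the fibres with $\hh=L^2(X,\nu)$ and $\Theta(z,k)=-\sigma-G_{z,k}$,
cf.~\cite{BEKS}, and $G_{z,k}$ is now compact in $\hh$. In the plane the
channels are those of our case $d=2$ with one longitudinal variable
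omitted. It suffices to show that the continued kernel
$B(i\tau)+G_{-1,0}$ tends to zero in the operator norm.

(i) In the $j$th channel it acts as the convolution with
$\frac1{2\pi}K_0(\kappa_j|x'|)$, where $\kappa_j$ is now the continued
root of $w_j(i\tau)$. We have $|\kappa_j|\ge\tau/2$,
$\re\kappa_j\ge-C$ and $|\arg\kappa_j|\le\pi$. Hence
$|K_0(\kappa_jr)|\le C(\tau r)^{-1/2}$ for $r\le2R$, and the norm on the
disc $|x'|\le R$ is $\Oo(\tau^{-1/2})$ uniformly in $j$. The channels
are orthogonal, so the claim follows.

(ii) Up to $\Oo(1/\tau)$ from the exceptional channels, the kernel is
$$
\frac1\ell\sum_j\e^{i\xi_j(x_1-y_1)}f(a_j)\,,\qquad
f(a):=\frac{\e^{-\kappa(a)|x_2-y_2|}}{2\kappa(a)}\,.
$$
Let $s:=\operatorname{dist}(x-y,\ell\Z e_1)$; by continuity we may
assume $x_2\ne y_2$. By (\ref{kappa}) below,
$|f(a)|\le C(|a|\tau)^{-1/2}\e^{-|a||x_2-y_2|/2}$, and the variation of
$f$ over $|a|>1/s$ is $\Oo((s/\tau)^{1/2})$. The terms with
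$|a_j|\le1/s$ contribute $\Oo((\tau s)^{-1/2})$. So do the others: we
sum them directly if $|x_2-y_2|\ge s/2$, and by parts otherwise. By
Schur's test the norm is $\Oo(\tau^{-1/2})$.
\end{proof}

For a triply periodic network, Lemmata~\ref{le-count}
and~\ref{le-shift} also show that the integrated density of states is
$\lambda^{3/2}/6\pi^2+\Oo(\sqrt\lambda/\ln\lambda)$ as
$\lambda\to\infty$. Our arguments give no lower bound on the number of
gaps, and they do not say for which couplings a periodically curved wire
has one.

\section{Appendix: proofs of two lemmata}

\begin{proof}[Proof of Lemma~\ref{le-Phi}]
The function $h=h_\tau$ is even in $a$, so let $a>0$. For large $\tau$
we have $\kappa=(a+i\tau)(1+\Oo(\rho^{-2}))$, whence
$0<\im\kappa\le2\tau$. Since $\re\kappa\,\im\kappa=a\tau$,
$\kappa'=(a+i\tau)/\kappa$ and $\kappa''=-\lambda/\kappa^3$, we get
\begin{equation}\label{kappa}
\begin{gathered}
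|\kappa|=\rho\,(1+\Oo(\rho^{-2}))\,,\qquad\re\kappa\ge a/2\,,\qquad
0\le\arg\kappa\le C\tau/\rho\,,\\
|\kappa'|\le C\,,\qquad|\kappa''|\le C/\rho\,.
\end{gathered}
\end{equation}
The same bounds hold with $\rho$ in place of $\kappa$. For $\re u\ge0$,
\begin{equation}\label{bessel}
\begin{gathered}
|K_0(u)|\le C|u|^{-1/2}\e^{-\re u},\\
|uK_0'(u)|+|u^2K_0''(u)|\le C(1+|u|)^{3/2}\e^{-\re u}.
\end{gathered}
\end{equation}
Consequently,
\begin{equation}\label{hbounds}
|h|\le C(\tau r)^{-1/2}\e^{-ar/2},\qquad
|\partial_a^2h|\le C\rho^{-2}(1+\rho r)^{3/2}\e^{-ar/2},
\end{equation}
which contains the second claim. Two integrations by parts give
$$
x_1^2\int_0^\infty h\cos ax_1\,\D a
=\int_0^\infty(1-\cos ax_1)\,\partial_a^2h\,\D a\,.
$$
Hence, with $r=|x'|$,
$$
|\Phi_\tau(x)|\le\min\Big\{\int_0^\infty|h|\,\D a\,,\
\frac1{x_1^2}\int_0^\infty|\partial_a^2h|\,\D a\Big\}\,.
$$

If $\tau r\ge1$, then
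$|\partial_a^2h|\le C(\tau r)^{-1/2}r^2\e^{-ar/2}$ by (\ref{hbounds}),
and so
$$
|\Phi_\tau(x)|\le C(\tau r)^{-1/2}\min\{r^{-1},\,rx_1^{-2}\}
\le C\tau^{-1/2}|x|^{-3/2}.
$$
This is the required bound, because $\tau|x|\ge1$.

If $\tau r\le1$, then $\rho r\le1+ar$, and therefore
$|\partial_a^2h|\le C\rho^{-2}$. To estimate $h$ itself we use the fact
that it involves only the real part of $K_0$. The function
$\vartheta\mapsto\re K_0(|\kappa|r\e^{i\vartheta})$ is even, and by
(\ref{bessel}) its second derivative is uniformly bounded for
$|\vartheta|\le\arg\kappa$. Thus
$\re K_0(\kappa r)-K_0(|\kappa|r)=\Oo(\tau^2\rho^{-2})$. We also have
$K_0(|\kappa|r)-K_0(\rho r)=\Oo(\rho^{-2})$, so
$|h|\le C\tau^2\rho^{-2}$. It follows that
$$
|\Phi_\tau(x)|\le C\min\{\tau,\,\tau^{-1}x_1^{-2}\}
\le C\tau(1+\tau|x|)^{-2}.
$$
The bounds on $h$ give the continuity of $\Phi_\tau$ by dominated
convergence.
\end{proof}

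\begin{proof}[Proof of Lemma~\ref{le-qa}]
The $f_M$ and $f$ are bounded by a common constant. Fix $M$, put
$n:=\lfloor\frac1{12}M\ln M\rfloor$, and let $\mathsf{P}$ assign to a
function its Taylor polynomial of degree $n$ at zero. For $L\ge M$ we
have
$$
\delta_M/\delta_{L+1}\le((L+1)/M)^3\le\e^{3L/M}.
$$
For $|\zeta|\le\delta_M/2$, Cauchy's estimates then give
$$
|\mathsf{P}(f_{L+1}-f_L)(\zeta)|\le2CL^{-L/2}\e^{3nL/M}\le2CL^{-L/4}.
$$
By assumption $\mathsf{P}f_L\to0$ as $L\to\infty$. Summing over $L\ge M$
we obtain $|\mathsf{P}f_M(\zeta)|\le CM^{-M/4}$. Since also
$|f_M-\mathsf{P}f_M|\le C2^{-n}$ in this disc,
$$
|f(\zeta)|\le C\e^{-c'M\ln M}\qquad
\text{for }|\zeta|\le\delta_M/2,\ \im\zeta>0\,,
$$
with some $c'>0$. The boundary values of $f$ obey this bound on the
interval $(\delta_{M+1}/2,\delta_M/2)$, whose length is at least
$c''(M\ln M)^{-2}$. As $\sum_M(M\ln M)^{-1}=\infty$, we get
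$$
\int_0^{\delta_{M_0}/2}\ln|f(t+i0)|\,\D t=-\infty\,.
$$
A bounded holomorphic function in the unit disc which is not identically
zero has boundary values with an integrable logarithm
\cite[Thm.~2.2]{Du}. A conformal map of the half-disc onto the unit disc
extends conformally across the open diameter, and therefore $f\equiv0$.
\end{proof}

\end{document}
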